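\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\begin{center}
{\LARGE\bf Degenerate Anomalous Dimensions and\\[2mm]
Rationality in ${\cal N}=4$ SYM theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Genovese and Stanev expressed the higher loop anomalous dimensions of
${\cal N}=4$ SYM with gauge group $SU(N)$ as polynomials in the one loop ones,
with coefficients rational in $N$, assuming a non-degenerate spectrum. We
extend this result to every class of operators, and show that the poles in $N$
lie in a finite set independent of the loop order. The one loop anomalous
dimension has in general to be replaced by another variable. To show this we
compute, exactly in $N$, the three loop anomalous dimensions of all products of
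traces of one gaugino component. Their degeneracy at one and two loops is partly
lifted at three loops, and arbitrarily large degeneracies survive through four
loops. We also show that the characteristic polynomial can factorize on
supermultiplets with identical quantum numbers.
\end{abstract}

\section{Introduction and summary of the results}

The scale dimensions of the local operators are basic data of a conformal field
theory. In ${\cal N}=4$ SYM with gauge group $SU(N)$ they depend on the coupling
$g^2=g_{\rm YM}^2/16\pi^2$ and on $N$. They are found by diagonalizing the
dilatation operator on a {\it class}, that is, on a complete set of $d$ gauge
invariant operators with common tree level quantum numbers. We write
$\gamma^{[n]}$ for the coefficient of $g^n$ in an anomalous dimension, and
$\gamma^{(p)}=\gamma^{[2p]}$ for its $p$ loop term.

Already $\gamma^{(1)}$ is in general an irrational function of $N$. Genovese and
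Stanev \cite{GS} proved that, if the $d$ one loop values are all different, each
$\gamma^{(p)}$ is a polynomial in $\gamma^{(1)}$ whose coefficients are rational
in $N$ and common to the whole class. They noted that $\gamma^{(1)}$ may be
replaced by the coefficient of any single order at which all $d$ values differ.
They did not treat the general degenerate case, and knew no example in
${\cal N}=4$ SYM of a degeneracy lifted at higher order. They also asked whether
a factorization of the one loop characteristic polynomial always reflects the
presence of supermultiplets of different types.

The algebraic structure of the spectrum has also been studied

- with the finite $N$ dilatation operator \cite{BKS,Bone,Bthesis}, whose
characteristic polynomial was seen in \cite{BKS} to have a regular 't~Hooft
expansion through two loops;

- at one loop as a function of $N$, including the symmetry $N\to-N$ \cite{KS},
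the factorization caused by trace relations \cite{PRS} and, in pure Yang--Mills
theory, the branch points in $N$ \cite{JRYY};

- at all loops in the planar $sl(2)$ sector, where the algebraic numbers which
occur are fixed by the one loop Baxter equation \cite{MV}.

In this paper we treat the degenerate case at finite $N$ and to all orders. Let
$D$ be the anomalous part of the dilatation operator on a class, and let
$\gamma_1,\dots,\gamma_e$, $e\le d$, be its {\it distinct} eigenvalues, with $N$
regarded as a variable. We shall prove the following.

{\it Universality and Rationality}: For every class there are positive integers
$q$ and $t$ such that the quantities $\xi_i=\sum_{n=2}^q t^n\gamma_i^{[n]}$ are
all different and
\be
\gamma_i(g)=\sum_{\ell=0}^{e-1}w_\ell(g,N)\,\xi_i^{\,\ell}\,,
\label{uni}
\ee
where the $w_\ell$ are independent of $i$ and are power series in $g$ with
coefficients rational in $N$. One can take $\xi_i=\gamma_i^{(1)}$ if and only if
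no one loop degeneracy is ever lifted.

{\it Polynomiality}: The coefficient of $g^{2p}$ in $\det(x-D)$ is a polynomial
in $N$ of degree at most $p$ and parity $(-1)^p$. There is a single non-zero
polynomial $\Delta(N)$ such that $\Delta^n w_\ell^{[n]}$ is a polynomial for all
$n$ and $\ell$. If $\gamma^{(1)}$ is a simple root of the one loop characteristic
polynomial $P$, then
\be
\gamma^{(p)}=\frac{A_p(\gamma^{(1)},N)}{P'(\gamma^{(1)})^{2p-3}}\,,\qquad p\ge2\,,
\label{poles}
\ee
with $A_p$ a polynomial in both arguments.

{\it Degeneracy}: Let $\psi$ be one component of the gaugino. The operator
$\Tr\,\psi^{k_1}\cdots\Tr\,\psi^{k_n}$, with distinct odd $k_i\geq3$, has, for
every $N$ for which it does not vanish,
\be
\begin{split}
\gamma={}&4g^2NL-16g^4N^2L\\
&+g^6\Big[116N^3L-12N(N^2-1)\,n_3+N\big(\Sigma_3+5L-6L^2\big)\Big]+O(g^8)\,.
\end{split}
\label{three}
\ee
Here $L=\sum k_i$, $\Sigma_3=\sum k_i^3$, and $n_3$ is $1$ if some $k_i=3$ and $0$
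otherwise. The four loop term also depends only on $N,L,n_3,\Sigma_3$.

The operators with given $L$ form a class, so eq.~(\ref{three}) shows that
eq.~(\ref{uni}) is false in general with $\xi_i=\gamma_i^{(1)}$. Its derivation
uses as input the three loop Konishi anomalous dimension and the known planar
value for $\Tr\,\psi^L$. To our knowledge its non-planar terms are new. If the
planar asymptotic Bethe equations are also used at five loops, it follows that
some degeneracies are first lifted at that order. Finally, we answer the
factorization question of \cite{GS} in the negative.

\section{Anomalous dimensions in the degenerate case}

We choose a real basis of multi-trace operators ${\cal O}_\alpha$, with $L_\alpha$
letters (fields with covariant derivatives) and $T_\alpha$ traces. They are
independent for large $N$. The input of this section consists of two standard
facts about perturbation theory \cite{BKS,Bthesis}:

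- $D=\sum_{n\ge2}g^nD_n$, where $D_n$ is a sum of normal ordered operators with
real, $N$ independent coefficients. The colour structure of each is a connected
graph made of $n$ structure constants. It annihilates at least one letter, creates
at least one, and preserves the tree level charges.

- $D$ is self-adjoint for the scalar product defined by the 2-point functions.
The matrix $G(g)$ of this product has expansion coefficients rational in $N$, and
$G(0)$ is positive definite for large $N$.

We do not assume that the eigenvalues are even in $g$.

{\bf Property 1}. The polynomial $F(x)=\det(x-D)$ is even in $g$. Its coefficient
of $g^{2p}$ is a polynomial in $N$ of degree at most $p$ and parity $(-1)^p$.

This is 't~Hooft's counting. Let a graph with $n$ vertices annihilate $b$ letters
of ${\cal O}_\alpha$ and create $a$ letters. We may use the $U(N)$ contraction
rules and drop traces of single letters at the end, since every line ends on a
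structure constant. A term proportional to $N^c{\cal O}_\beta$ is then a ribbon
graph with $T_\alpha+n$ vertices, $b+(3n-a-b)/2$ edges and $c+T_\beta$ boundaries.
If it has $C$ components and total genus $h$, Euler's formula gives
\be
c=\tfrac12(n+L_\alpha-L_\beta)-(T_\alpha+T_\beta-2C)-2h\,.
\label{euler}
\ee
Each component contains an incoming and an outgoing trace, so
$T_\alpha+T_\beta\geq2C$. A term of the determinant is a product of matrix elements
along closed cycles. In a cycle the differences $L_\alpha-L_\beta$ cancel and
each $T_\alpha$ occurs twice. The total power of $g$ is therefore an even number
$2p$, and the total power of $N$ is $p$ minus a non-negative even number.

In particular
\be
g^{-2d}F(g^2y)=P(y)+\sum_{p\ge2}g^{2p-2}Q_p(y)\,,
\label{PQ}
\ee
where $Q_p$ has degree less than $d$ in $y$ and total degree at most $d+p-1$ in
$(y,N)$. Thus the $d$ unspecified rational functions which enter each order in
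\cite{GS} are determined by a bounded number of constants, the coefficients of
$P,Q_2,\dots,Q_p$.

Let $K={\mathbb R}(N)$, and let $R\supset K$ be the real closed field of
algebraic functions of $N$ which are real for large $N$.

{\bf Property 2}. $D$ can be diagonalized over $R[[g]]$. In particular, fractional
powers of $g$ do not occur.

We follow Rellich's argument \cite{Rellich} and use induction on $d$. If $D$ is
a multiple of the identity there is nothing to prove. Otherwise
$D=d^{-1}\Tr D+g^mM(g)$, with $M(0)$ traceless and non-zero. The matrix $M(0)$ is
self-adjoint for the positive form $G(0)$, so it is diagonalizable over $R$ and
has at least two different eigenvalues. By Hensel's lemma the characteristic
polynomial of $M(g)$ splits over $R[[g]]$ into two factors which are coprime at
$g=0$. Their kernels are complementary $D$-invariant subspaces of smaller
dimension, and the hypotheses hold on each of them.

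{\bf Property 3}. Eq.~(\ref{uni}) holds. The spectral projectors $\Pi_i(g)$ of $D$
have a representation of the same form, with matrix coefficients.

Let $q\geq2$ be an order through which the $e$ series $\gamma_i$ are pairwise
different. Each $\xi_i-\xi_j$ is a non-zero polynomial in $t$ with at most $q-2$
non-zero roots. Hence some positive integer $t\le1+(q-2)e(e-1)/2$ makes all the
$\xi_i$ different. Define
\be
\sum_{\ell=0}^{e-1}w_\ell\,y^\ell
=\sum_{i=1}^e\gamma_i(g)\prod_{j\ne i}\frac{y-\xi_j}{\xi_i-\xi_j}\,,
\label{lag}
\ee
so that eq.~(\ref{uni}) holds identically. An automorphism over $K$ of the
algebraic closure of $K$ acts on series coefficient by coefficient and fixes $D$.
It therefore permutes the $\gamma_i$, and it permutes the $\xi_i$ and the $\Pi_i$
in the same way. The right hand side of eq.~(\ref{lag}) is invariant, so its
coefficients lie in $K$. The same argument applies with $\Pi_i$ in place of
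$\gamma_i$.

If no one loop degeneracy is lifted we can take $q=2$, $t=1$, which gives
$\xi_i=\gamma_i^{(1)}$. In this case $\gamma_i(-g)$ is a root of $F$ with the
same one loop term as $\gamma_i(g)$, so $\gamma_i$ is even in $g$. If a degeneracy
is lifted, $\gamma_i$ is not a function of $\gamma_i^{(1)}$ at all. Note that
exact degeneracies may coexist with lifted ones, and that different pairs of
eigenvalues may split at different orders.

{\bf Property 4}. Eq.~(\ref{poles}) holds, and $\Delta^nw_\ell^{[n]}$ is a
polynomial in $N$ for a suitable polynomial $\Delta\ne0$.

We use the argument of Eisenstein's theorem on algebraic series. Suppose that
$z=\sum_{n\ge1}z_nu^n$ satisfies
\be
c\,z=\sum_{2i+j\ge2}b_{ij}\,u^iz^j\,,
\label{eis}
\ee
with $c\neq0$ and all $b_{ij}$ in an integral domain $B$. The substitution
$u=c^2u'$, $z=cv$ gives $v=\sum b_{ij}c^{2i+j-2}u'^{\,i}v^j$, which is solved
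uniquely by iteration within $B$. Hence $z_n\in c^{1-2n}B$.

For a simple root of $P$ put $y=\gamma^{(1)}+z$ in eq.~(\ref{PQ}). This gives
eq.~(\ref{eis}) with $u=g^2$, $c=P'(\gamma^{(1)})$ and
$B={\mathbb R}[N,\gamma^{(1)}]$. Since $z_{p-1}=\gamma^{(p)}$, eq.~(\ref{poles})
follows.

In general let $\gamma_i$ have multiplicity $m$. It is a simple root of
$f=\partial_x^{m-1}F$, so $f'(\gamma_i)=c\,g^s+O(g^{s+1})$ for some $s$ and some
$c\ne0$. Write $\gamma_i=\tau+g^sz$, where $\tau$ contains the terms through
order $g^s$. Then $f'(\tau)=c\,g^s+O(g^{s+1})$, and the Taylor expansion of
$f(\tau+g^sz)=0$ shows that $f(\tau)=O(g^{2s+1})$. After division by $g^{2s}$ this
expansion has the form (\ref{eis}) with $u=g$.

By Property 1 its coefficients are polynomials over ${\mathbb R}[N]$, of degree at
most $d$, in the finitely many coefficients of $\tau$. Multiplying the equation
by one polynomial in $N$ makes all of them integral over ${\mathbb R}[N]$.
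Every algebraic function, in particular $1/c$, becomes integral when multiplied
by a suitable polynomial. Hence there is a $\Delta$ such that all
$\Delta^n\gamma_i^{[n]}$ are integral. By eq.~(\ref{lag}) the $w_\ell^{[n]}$ are
linear combinations of the $\gamma_i^{[n]}$ with fixed algebraic coefficients.
After enlarging $\Delta$, the functions $\Delta^nw_\ell^{[n]}$ are both integral
and rational, so they are polynomials.

\section{A degenerate family of operators at finite $N$}

Let $\psi$ be the gaugino component with $\Delta_0=3/2$, spin components
$j=1/2$, $\bar\jmath=0$ and $SO(6)$ charges $J_1=J_2=J_3=1/2$. The combination
\be
\varphi=\Delta_0-j-\tfrac23(J_1+J_2+J_3)
\label{phi}
\ee
vanishes on $\psi$ and is positive on every other letter. The class ${\cal C}_L$
with $L$ times the charges of $\psi$ therefore consists of the invariant
polynomials of degree $L$ in $\psi$. Put $\theta_k=\Tr\,\psi^k$, which vanishes
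for even $k>0$. A basis of ${\cal C}_L$ is given by the products of distinct
anticommuting $\theta_k$, with odd $3\le k\le2N-1$ (see e.g.\ \cite{BdMK}).

Let $\partial$ be the matrix of derivatives,
$\{\partial_{ab},\psi_{cd}\}=\delta_{ad}\delta_{bc}$. As before we use $U(N)$
matrices and put $\theta_1=0$ at the end. By charge conservation the graphs which
act on ${\cal C}_L$ have $m$ legs $\psi$ and $m$ legs $\partial$. We call them
$m$-body graphs. An $m$-body graph in $D_{2p}$ has $p-m+1$ loops, so $m\le p+1$.

The bracket ${\cal G}=[\psi,\partial\}$ is the gauge generator and annihilates
the states. If a normal ordered expression contains ${\cal G}$, we move this factor
to the right, as in \cite{BKS}. Only the contractions of its $\psi$ with the other
$\partial$'s remain. An $m$-body graph containing ${\cal G}$ is thus equal to a
sum of connected $(m-1)$-body graphs with the same number of vertices. We call
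such graphs, and sums of them, {\it reducible}.

{\bf Property 5}. On ${\cal C}_L$ the operator $D_{2p}$ is a sum of connected
graphs with $m\le p-1$ and a numerical multiple of the wheel
\be
W_p=\Tr_{\rm adj}\big(\ad_\psi^{\,p}\,\ad_\partial^{\,p}\big)\,.
\ee
For even $p$ the wheel can be omitted.

A graph with $m=p+1$ is a tree. It is the scalar product of one leg with a Lie
monomial in $2p+1\ge3$ letters. Modulo the ideal generated by ${\cal G}$, the Lie
superalgebra generated by the odd elements $\psi,\partial$ is spanned by $\psi$,
$\partial$, $[\psi,\psi\}$ and $[\partial,\partial\}$, because the triple bracket
of an odd element vanishes. So trees are reducible.

A graph with $m=p$ has one loop. By the Jacobi identity it is a sum of adjoint
traces of words in $\ad_\psi$ and $\ad_\partial$. These two anticommute up to
$\ad_{\cal G}$, so each word gives $\pm W_p$ up to reducible graphs. Finally, carry
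the first $\ad_\psi$ of $W_p$ round the trace and back through
$\ad_\partial^{\,p}$. This gives $W_p=-(-1)^pW_p$ up to reducible graphs, which
proves the last statement.

We next evaluate the normal ordered operators $t_{ij}=\Tr(\psi^i\partial^j)$. Let
$X$ be a polynomial in $\theta_3,\theta_5,\dots$ and
$\partial_k=\partial/\partial\theta_k$. Below $k,l,r$ are positive and odd. With
matrix multiplication understood, the Leibniz rule gives
\be
\partial(\psi^sX)=N\psi^{s-1}X-\sum_{r<s}\theta_r\,\psi^{s-1-r}X
+(-1)^s\sum_k k\,\psi^{s+k-1}\partial_kX\,,
\label{leib}
\ee
where the first two terms are absent for $s=0$. The rule also holds for
polynomials containing $\theta_1$, as needed in the last of the following steps:
\begin{align}
\partial X&=\sum_k k\,\psi^{k-1}\partial_kX\,,\nonumber\\
\partial^2X&=\sum_k k\Big(N\psi^{k-2}-\sum_{r\le k-2}\psi^{k-2-r}\theta_r\Big)
\partial_kX\,,\label{ders}\\
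\partial^3X&=\sum_k k\Big(N^2-\frac{(k-1)^2}{4}\Big)\psi^{k-3}\partial_kX
+\sum_{k,l}\sum_{r\le k-2}kl\,\psi^{k+l-3-r}\theta_r\,\partial_l\partial_kX\,.
\nonumber
\end{align}
Here we have dropped sums symmetric in two anticommuting factors. In the last line
the terms linear in $N$ cancel because $\theta_r$ anticommutes with odd powers of
$\psi$, and we have used $\sum_{r\le k-2}r=(k-1)^2/4$.

Taking traces we find $t_{01}X=t_{12}X=0$, while $t_{20}=t_{02}=0$ identically. On
a product of traces we find
\be
\begin{gathered}
t_{11}=L\,,\qquad t_{22}=NL\,,\qquad t_{30}t_{03}=3N(N^2-1)\,n_3\,,\\
t_{33}=N^2L+\tfrac12L^2-\tfrac14(\Sigma_3+L)\,.
\end{gathered}
\label{ts}
\ee
Only $t_{33}$ needs a comment. The double sum in eq.~(\ref{ders}) contributes
\[
\sum_{k>l}\ \sum_{l\le r\le k-2}kl\;\theta_{k+l-r}\,\theta_r\,\partial_l\partial_k\,.
\]
The terms with $r>l$ cancel under $r\to k+l-r$. Those with $r=l$ give
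$\frac12(L^2-\sum k_i^2)$. Adding $\sum_i k_i\,(N^2-(k_i-1)^2/4)$ gives
eq.~(\ref{ts}).

{\bf Property 6}. Every graph with $m\le3$ is diagonal on the products of traces,
and its eigenvalue is a polynomial in $N,L,n_3,\Sigma_3$. For $m\le2$ the
eigenvalue is $A(N)L+B(N)L(L-1)$, with polynomials $A$ and $B$.

Expand the graph in products of traces of words in $\psi,\partial$, and use
induction on $m$ for all such products. Up to terms with smaller $m$ we may sort
each trace into some $t_{ij}$, using ${\cal G}$, and we may replace a normal
ordered product by an ordinary product in any order. A product containing
$t_{20}$ or $t_{02}$ vanishes. So does one containing $t_{01}$ or $t_{12}$, which
we put on the right, or $t_{10}=\theta_1$, which we put on the left. For $m\le3$
this leaves only products of the operators in eq.~(\ref{ts}). For $m\le2$ it leaves
$1$, $t_{11}$, $t_{11}^2$ and $t_{22}$, and the constant is absent because a
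graph annihilates the vacuum.

We can now derive eq.~(\ref{three}). We use two published results:

- The Konishi anomalous dimension is $12g^2N-48g^4N^2+336g^6N^3+O(g^8)$
\cite{EJS}, exactly in $N$; its non-planar terms start at four loops \cite{Vel}.
The Konishi supermultiplet has a component with the charges of ${\cal C}_3$,
reached with three $Q$'s and two $\bar Q$'s. This component must be $\theta_3$,
the only operator in ${\cal C}_3$.

- For $k\ge5$ the planar three loop term of $\theta_k$ is $116N^3k$
\cite{AT,BDD}. It follows from the planar three loop dilatation operator of
\cite{B23} and its Bethe equations \cite{St}.

By Property 5, $D_2$ and $D_4$ reduce to one-body graphs. They are thus multiples
of $NL$ and $N^2L$, and the Konishi values give the first line of
eq.~(\ref{three}).

At three loops $D_6=Y+c\,W_3$, where $Y$ is a sum of graphs with $m\le2$. By
Property 6 and eq.~(\ref{euler}), $Y=AL+BL(L-1)$ with $A=a_3N^3+a_1N$ and
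$B=b_3N^3+b_1N$. Apply $Y$ to the state $\theta_3\theta_5\cdots\theta_{2N-1}$, in
which all $L=N^2-1$ modes of $\psi$ are filled. The eigenvalue is obtained by
contracting all $\psi$ legs with $\partial$ legs, so it is a sum of connected
vacuum graphs with six vertices. Each of these is a numerical multiple of
$N^3(N^2-1)$: it reduces by removing bubbles and triangles, or it is $K_{3,3}$ or
contains a tadpole, and then it vanishes. Hence $A+(N^2-2)B\propto N^3$, which gives
$b_3=0$ and $a_1=2b_1$. Therefore
\be
D_6=a_3N^3L+b_1NL(L+1)+c\,W_3\,.
\label{D6}
\ee

To compute the wheel write $\ad_\psi=\psi\otimes1-1\otimes\psi^T$, and similarly
for $\ad_\partial$. The two terms anticommute, and expanding the cubes gives
\be
\begin{split}
W_3&=\sum_{i,j=0}^3(-1)^{j+(i+j)(i+j-1)/2}:t_{3-i,3-j}\,t_{ij}:\\
&=2:\!\big(Nt_{33}+t_{11}t_{22}+t_{30}t_{03}-t_{21}t_{12}\big)\!:\,,
\end{split}
\ee
where in the second line we have dropped the terms with $t_{10}$, $t_{01}$,
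$t_{20}$ or $t_{02}$. We have $:\!t_{11}t_{22}\!:\,=(L-2)NL$ and
$:\!t_{21}t_{12}\!:\,=t_{21}t_{12}-t_{22}=-NL$. With eq.~(\ref{ts}) this gives
\be
W_3=2N^3L+6N(N^2-1)\,n_3-\tfrac12N\big(\Sigma_3+5L-6L^2\big)\,.
\label{W3}
\ee
As a check, the filled state has $n_3=1$ and $\Sigma_3=N^2(2N^2-1)-1$. Then
$W_3=4N^3(N^2-1)$, which is the form required by the vacuum graph argument.

On $\theta_3$ eq.~(\ref{W3}) gives $W_3=12N^3$. The Konishi value therefore implies
$b_1=0$ and $a_3+4c=112$. The planar value for $k\ge5$ implies $a_3+2c=116$. Hence
\be
D_6=120N^3L-2W_3\,,
\ee
which is the second line of eq.~(\ref{three}). By Property 5, $D_8$ contains only
graphs with $m\le3$. By Property 6 it is diagonal and depends only on
$N,L,n_3,\Sigma_3$. This completes the proof of the statement on Degeneracy.

The smallest example is ${\cal C}_{12}$, spanned by $\theta_3\theta_9$ and
$\theta_5\theta_7$. Both have $\gamma^{(1)}=48N$ and $\gamma^{(2)}=-192N^2$, but
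\be
\gamma^{(3)}(\theta_3\theta_9)=1380N^3-36N\,,\qquad
\gamma^{(3)}(\theta_5\theta_7)=1392N^3-336N\,.
\ee
For a single trace with $L\geq5$ the non-planar three loop term is
$NL(L-1)(L-5)$.

For large $N$ the dimension of ${\cal C}_L$ grows faster than any power of $L$,
while the pair $(n_3,\Sigma_3)$ takes at most $2L^3$ values. There are thus
arbitrarily large sets of operators whose anomalous dimensions agree through four
loops, identically in $N$.

Such a degeneracy need not be exact. For this last point only, we assume that the
planar asymptotic Bethe equations \cite{BS,BES} give the anomalous dimension of
$\theta_k$ through $k$ loops, as they do for $\theta_3$. The operators
\[
\theta_5\theta_{23}\theta_{25}\qquad\mbox{and}\qquad\theta_{11}\theta_{13}\theta_{29}
\]
both have $L=53$, $n_3=0$ and $\Sigma_3=27917$. Let $E$ be the span of all products
with these values. It is an eigenspace of $D_6$ on which $D_2$, $D_4$ and $D_8$
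are constant. The corresponding five loop terms are therefore the eigenvalues of
the block of $D_{10}$ on $E$. By eq.~(\ref{euler}) the $N^5$ part of this block is
diagonal, and is the sum of the planar values of the single traces.

According to eqs.~(2.7)--(2.9) of \cite{BDD}, the coefficient of $(2g^2N)^5$ in
$\gamma(\theta_k)/k$ is $2611/8$ for $k=5$ and $2614/8$ for $k\geq7$. The dressing
phase, omitted there, does not affect the difference. Indeed, at order $g^{2n}$ the
momentum shifts and the magnon energies are trigonometric polynomials of degree at
most $n$ in the free momenta $2\pi j/k$. The degree is lower by at least one in
every term containing the dressing phase. At five loops these terms contain only
harmonics of degree less than 5, so their sum over $j$ is the same multiple of $k$
for all $k\geq5$. The $N^5$ coefficients of the two operators above thus differ by
$5\cdot2^5\cdot3/8=60$. Hence $E$ contains two operators which first split at five
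loops, and in Property 3 one needs $q\geq10$.

\section{Factorization of the characteristic polynomial}

In \cite{GS} two supermultiplets are called {\it similar} if they have the same
number of components and their lowest components have the same tree level quantum
numbers. It is shown there that the roots of an irreducible factor of $P$ belong
to similar supermultiplets, and the converse is posed as an open problem.

At one loop a non-degenerate counterexample follows from the known twist three
spectrum. On a colour singlet made of three adjoint letters the product of the
colour generators of any two letters is a fixed multiple of $N$. The one loop
dilatation operator is then exactly the planar one. Take the operators with three
scalars $Z$, six light-cone derivatives and colour structure $d^{abc}$. There are
two conformal primaries among them. They belong to similar supermultiplets and have
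the same charge conjugation parity. The planar spectrum \cite{BBMS} gives for them
\be
P(y)=\Big(y-\frac{44}{3}N\Big)\Big(y-\frac{227}{10}N\Big)\,.
\ee

The classes ${\cal C}_L$ give a stronger answer.

{\bf Property 7}. All operators in ${\cal C}_L$ belong to similar supermultiplets.
For even $L$ the number of distinct linear factors of $F$ over $K[[g]]$ grows at
least as a constant times $L^{2/3}$, even at fixed charge conjugation parity.

The charge $\varphi$ of eq.~(\ref{phi}) is non-zero on all the root generators of
$psu(2,2|4)$, except those of an $su(3)\oplus su(2)$ under which $\psi$ is a
singlet. The generators which lower $\varphi$ annihilate ${\cal C}_L$, since there
are no states with $\varphi<0$. All renormalized operators in ${\cal C}_L$ are
therefore highest weight states for the same choice of positive roots, and their
weights differ only by $\gamma$. Since $\gamma\ne0$ their supermultiplets are
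long, and hence similar.

Now take $\theta_k\theta_{L-k}$ with $k<L-k$ and $k^3<3(L-k)^2$. Any other product
whose traces all have length at most $L-k$ has a smaller $\Sigma_3$, by convexity.
Any product with a longer trace has $\Sigma_3\ge(L-k+1)^3>(L-k)^3+k^3$. Thus exactly
one eigenvalue has the three loop expansion (\ref{three}) of $\theta_k\theta_{L-k}$.
This expansion is rational in $N$, so the automorphisms used in Property 3 fix the
whole eigenvalue, which therefore lies in $K[[g]]$. The number of allowed $k$ is of
order $L^{2/3}$. Charge conjugation, $\psi\to-\psi^T$, multiplies a product of $n$
traces by $(-1)^{(L+n)/2}$, so all these operators have the same parity.

\section{Normalizations of the correlation functions}

In the presence of exact degeneracies a single structure constant depends on a
choice of basis. The invariant quantity is $T_{i_1i_2i_3}$, the sum of the squared
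structure constants over orthonormal bases of three eigenspaces.

Consider three classes of scalar conformal primaries. Let $G_1,G_2,G_3$ be their
matrices of renormalized 2-point functions at unit distance, and let ${\bf C}$ be
the tensor of renormalized 3-point functions at the vertices of a unit equilateral
triangle. In the multi-trace basis all of these have expansion coefficients
rational in $N$. Since $\Pi_iG^{-1}=\sum v\,v^T$, where $v$ runs over an
orthonormal basis of the eigenspace,
\be
T_{i_1i_2i_3}={\bf C}^T\big(\Pi_{i_1}G_1^{-1}\otimes\Pi_{i_2}G_2^{-1}\otimes
\Pi_{i_3}G_3^{-1}\big)\,{\bf C}\,.
\ee
By Property 3 this is a polynomial in $\xi_{i_1},\xi_{i_2},\xi_{i_3}$. Its
coefficients are independent of $i_1,i_2,i_3$ and are series in $g$ with
coefficients rational in $N$. This extends the corresponding formula of \cite{GS}
to degenerate classes.

\section{Conclusions}

Universality and rationality hold in every class of operators of ${\cal N}=4$ SYM,
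once the one loop anomalous dimension is replaced by a variable which separates the
spectrum. The gaugino operators show that this replacement is necessary, and that
similar supermultiplets can belong to arbitrarily many different factors of the
characteristic polynomial. We do not know whether the order $q$ needed to separate
the spectrum is bounded over all classes.

Polynomiality also simplifies the non-degenerate case. The example given in
\cite{GS} is the class of unprotected $\Delta_0=4$ scalars in the ${\bf 20}'$.
With $x=\gamma^{(1)}/4$ its one loop equation is
\be
x^3-8Nx^2+10(2N^2-1)x-5N(3N^2-2)=0\,.
\ee
The denominator $N^6+116N^4-1180N^2+800$ of the two loop formula of \cite{GS} is one
fifth of the discriminant of this cubic, in agreement with eq.~(\ref{poles}).
Multiplying that formula by the derivative of the cubic, and reducing modulo the
cubic, removes the denominator and leaves
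\be
\gamma^{(2)}=-4\,\frac{(29N^2+26)x^2-3N(47N^2-18)x+50N^2(3N^2-2)}
{3x^2-16Nx+10(2N^2-1)}\,.
\ee
The numerator has the degree and the parity required by Property 1.

\end{document}
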